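\documentclass[11pt]{article}

\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{O}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\coNP}{\textbf{co-NP}}

\begin{document}

\title{\Large Finding normal spheres is NP-complete, \\ even in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algorithms used in practice for unknot recognition, 3-sphere recognition
and prime decomposition share an exponential-time step: deciding whether a
triangulation contains a normal sphere or disc other than a vertex link.
This step is fast in experiments, and it has been an open question whether it
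can be carried out in polynomial time. We prove that it is NP-complete, even
for 1-vertex triangulations of the 3-sphere, and even for 1-vertex
triangulations of the trefoil exterior. In particular, testing 0-efficiency is
co-NP-complete. Under the exponential time hypothesis no algorithm runs in time
$2^{o(n/\log^2 n)}$ on $n$ tetrahedra, so the known
$O(3^n\times\mathrm{poly}(n))$ algorithm is optimal up to a polylogarithmic
factor in the exponent. The main tool is a construction that turns an ideal
triangulation of a handlebody into a 1-vertex triangulation of the 3-sphere,
without changing whether a non-trivial normal sphere exists.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Normal surface theory turns questions about a triangulated 3-manifold into
questions about integer points in a polyhedral cone. Since the work of Jaco and
Rubinstein \cite{jr}, practical algorithms have been organised around one such
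question. Each vertex of a triangulation is surrounded by a \emph{trivial}
normal sphere or disc. Is there any other? If so, it can be crushed to give a
smaller triangulation. If not, the triangulation is \emph{0-efficient}, which
strongly restricts the underlying manifold. This loop drives the standard
implementations of prime decomposition, 3-sphere recognition and unknot
recognition \cite{regina,bo}.

For a 1-vertex triangulation with $n$ tetrahedra, a method of Casson and of
Jaco, Letscher and Rubinstein \cite{jlr} answers the question in time
$O(3^n\times\mathrm{poly}(n))$. The evidence on whether exponential time is
needed has pointed in both directions:
\begin{itemize}
\item Burton and Ozlen \cite{bo} gave a branching method that behaves like a
polynomial-time algorithm in exhaustive experiments. It is the only part of
their unknot recognition algorithm that is not provably polynomial. Moreover,
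unknot recognition lies in \NP\ and \coNP\ \cite{hlp,lackenby21}, as does
3-sphere recognition if one assumes the generalised Riemann hypothesis
\cite{schleimer,zentner}. Neither problem is expected to be \NP-hard.

\item Burton, Paix\~ao and Spreer \cite{bps} found 1-vertex triangulations with
exponentially many vertex normal surfaces, and others whose only non-trivial
normal sphere has exponentially large coordinates. They took this as a sign
that the normal surface approach is inherently hard. Their bounds constrain
algorithms that enumerate surfaces, but they leave room for a fast decision
procedure.

\item Burton and He \cite{bh} raised the question of whether finding a
non-trivial normal sphere or disc is \NP-hard, and theirs are the closest
earlier results. They proved \NP-completeness for an abstract version, whose
equations need not come from any triangulation, and for a problem about a
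different class of normal surfaces. The original question was left open.
\end{itemize}

In this paper we settle that question. Our results are as follows:
\begin{itemize}
\item Deciding whether there is a non-trivial normal sphere or disc is
\NP-complete. This remains true if the input is promised to be a 1-vertex
triangulation of the \emph{3-sphere} (Corollary~\ref{cor:np}), or of a fixed
\emph{knot exterior} (Corollary~\ref{cor:knot}).

\item The reduction has almost linear size (Theorem~\ref{thm:main}). Under the
exponential time hypothesis this rules out time $2^{o(n/\log^2 n)}$ for every
algorithm, whether or not it enumerates surfaces.

\item Unless $\textbf{P}=\NP$, the vertex normal spheres of a triangulation
cannot be listed in time polynomial in the combined size of the input and the
output (Corollary~\ref{cor:enum}).
\end{itemize}

There are two obstacles to a proof:
\begin{enumerate}[(i)]
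\item \emph{The manifold carries no information.} Reductions such as that of
Agol, Hass and Thurston \cite{aht} encode a formula in the topology of the
input. Here the manifold is fixed and every sphere bounds a ball, so the
formula must be encoded in the ways that such a sphere can be normal.

\item \emph{All unintended spheres must be excluded.} Subdividing a
triangulation, or filling in its boundary, readily creates new normal spheres.
Local estimates of Euler characteristic do not suffice to exclude them, because
the vertex link is a sphere that visits every tetrahedron.
\end{enumerate}
We deal with (i) in an ideal triangulation of a handlebody, where the vertex
link has positive genus. We deal with (ii) by a general transfer theorem
(Theorem~\ref{thm:transfer}), which surrounds the handlebody by a knotted
subcomplex of $S^3$ that every normal sphere must meet trivially.

Several ingredients have precedents. Layering, and the control of normal
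surfaces through boundary slopes, come from Jaco, Rubinstein and Sedgwick
\cite{jr,js}. Lemma~\ref{lem:bounded} is a many-vertex relative of the
inflations studied in \cite{bjr}. Our gadgets play a role like that of the
modified Bing houses in Tancer's work on collapsibility \cite{tancer}. Moving
spare vertices of low degree around a surface is a standard device in the study
of flips \cite{negami}. We also use theorems of Bredon and Wood \cite{bw} and
of Sleator, Tarjan and Thurston \cite{stt}, which are stated where they are
needed.

Two recent papers concern the different problem of modifying triangulations.
Tillmann and Tsvietkova \cite{tt} prove that moving between triangulations is
\NP-hard. He and Lunel \cite{hl} build triangulations of $S^3$ that resist
simplification in experiments; like ours, these contain knot exteriors as
subcomplexes.

\section{Preliminaries}
\label{sec:prelim}

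A \emph{triangulation} is built from finitely many tetrahedra by gluing faces
in pairs. It need not be a simplicial complex, and an edge whose endpoints
coincide is a \emph{loop}. The same conventions apply to triangulated surfaces.
All 3-manifolds are compact and orientable. An \emph{ideal triangulation} of a
manifold becomes that manifold when small open neighbourhoods of its vertices
are removed. Its vertex links then triangulate the boundary.

A triangle with two sides identified is either a \emph{M\"obius face} or a
\emph{cone}. A cone is a disc whose boundary is a loop, the \emph{base}. Its
interior vertex, the \emph{apex}, is joined to the base by the \emph{radius}.

A \emph{normal surface} is a properly embedded surface made of the usual
triangles and quadrilaterals. It is a \emph{vertex normal surface} if its
vector of $7n$ coordinates is the smallest integer point on an extremal ray of
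the solution cone; see \cite{bps,hlp}. A normal sphere or disc is
\emph{trivial} if it is a vertex link, or equivalently if it has no
quadrilaterals. A closed triangulation is \emph{0-efficient} if all of its
normal spheres are trivial.

The \emph{weight} of a normal surface on an edge is the number of points in
which they meet. The weights determine the surface up to normal isotopy, and
the three weights around a face have even sum. Within a tetrahedron, add the
weights on each of the three pairs of opposite edges. A triangle contributes
$(1,1,1)$ to these sums, and a quadrilateral contributes a permutation of
$(0,2,2)$. Only one quadrilateral type can occur, so we obtain the
\emph{four-point condition}:
\begin{quote}
The largest of the three sums is attained at least twice.
\end{quote}

A \emph{meridian system} for a handlebody of genus $g$ consists of $g$ disjoint
curves on the boundary that bound discs and have connected complement. A
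homeomorphism between the boundaries of two handlebodies that matches meridian
systems extends over the handlebodies. On a triangulated boundary we take the
curves to be transverse to the edges, and their \emph{length} is the total
number of crossings with edges.

A \emph{flip} on a triangulated surface replaces the diagonal of a
quadrilateral formed by two distinct triangles. A \emph{1-3 move} inserts a
vertex of degree three into a triangle, and a \emph{3-1 move} is its inverse.

\section{Theoretical lower bounds}
\label{sec:lower}

All of our lower bounds come from the following reduction.

\begin{theorem}
\label{thm:main}
There is a polynomial-time algorithm that converts a 3-CNF formula $\varphi$
with $c$ clauses into a 1-vertex triangulation $\tri_\varphi$ of $S^3$ with
$O(c\log^2 c)$ tetrahedra, such that $\tri_\varphi$ contains a non-trivial
normal sphere if and only if $\varphi$ is satisfiable.
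\end{theorem}

This section gives the constructions and shows how they fit together. The
remaining proofs appear in full in the appendix.

\subsection{Ideal triangulations that encode formulae}
\label{sec:ideal}

We may assume that each clause has exactly three literals, possibly repeated,
and that each variable occurs a bounded number of times. This is arranged at
linear cost by replacing each variable with copies that are linked by a cycle
of implications.

We first build a connected bipartite graph $G$, whose nodes are called
\emph{hubs} and \emph{switches}. Each switch is adjacent to three hubs, and is
written $(h_1;h_2,h_3)$.
\begin{itemize}
\item There is a root hub $r$.
\item Each clause has hubs $\ell_1,\ell_2,\ell_3$ for its three occurrences of
literals, an extra hub $y$, and two switches $(r;\ell_1,y)$ and
$(y;\ell_2,\ell_3)$.
\item Two occurrences $\ell,\ell'$ \emph{conflict} if they lie in the same
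clause or are complementary. Each conflicting pair has a new hub $t$ and a
switch $(t;\ell,\ell')$.
\end{itemize}
The graph $G$ has size $O(c)$. For a set $X$ of hubs, let $G[X]$ be the
subgraph formed by $X$, the arcs that meet $X$, and the switches on these arcs.
We call a non-empty set $X$ a \emph{solution} if $G[X]$ is a tree and none of
its leaves is a switch.

Each node of $G$ receives a \emph{gadget}. This is a triangulation of $S^3$
with a main vertex $u$ and one \emph{port} for each arc at that node. A port is
a cone whose base is a loop at $u$, and distinct ports have distinct apexes.
\begin{itemize}
\item For a hub of degree $k$, take the join of a circle having one vertex $u$
and one edge $x$ with a circle having $k$ vertices $p_1,\dots,p_k$. This has
$k$ tetrahedra, and its ports are the faces $x*p_i$.

\item For a switch $(h_1;h_2,h_3)$, take a triangle with sides $x_1,x_2,x_3$
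and all corners at $u$. Attach cones $C_2,C_3$ with bases $x_2,x_3$ and apexes
$p_2,p_3$, giving a disc bounded by $x_1$. Cone this disc to a new vertex $p_1$
and double the resulting ball. This has six tetrahedra. With $C_1=x_1*p_1$, the
port that leads to $h_i$ is $C_i$.
\end{itemize}

For each arc of $G$ we \emph{splice} the two corresponding ports. Choose a
bijection between their corners that does \emph{not} match the two apexes.
Unglue both faces, and use this bijection to glue the two sides of one port to
the two sides of the other, pairing the sides so that orientations agree. Let
$\K_\varphi$ be the result.

\begin{theorem}
\label{thm:ideal}
$\K_\varphi$ is an ideal triangulation of a handlebody of positive genus. It
has $O(c)$ tetrahedra, and a meridian system of length $O(c)$ can be found in
polynomial time. It contains a normal sphere if and only if $\varphi$ is
satisfiable.
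\end{theorem}

Each splice identifies the bases and radii of its two ports, so a normal
surface has a single weight $2m_h$ on all ports associated with a hub $h$. We
bound the Euler characteristic by a sum over the sets $\{h: m_h\ge j\}$. A term
of this sum can be positive only if the set contains a solution, and a solution
yields a satisfying assignment.

\subsection{Bounded triangulations with the same normal spheres}
\label{sec:bounded}

Next we replace the ideal vertex with a real boundary. We use many boundary
vertices, so that no single one of them can help a surface to close up into a
sphere.

\begin{lemma}
\label{lem:bounded}
Let $\K$ be an ideal triangulation with $n$ tetrahedra. In polynomial time we
can construct a triangulation $\B$ of the same manifold, with $O(n)$
tetrahedra, such that:
\begin{enumerate}[(i)]
\item all vertices of $\B$ lie in $\partial\B$, which is the barycentric
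subdivision of the vertex link of $\K$;
\item if $\K$ contains a normal sphere then so does $\B$;
\item if $\B$ contains a connected planar normal surface, other than a vertex
link, whose boundary consists of zero or more small circles around a single
vertex, then $\K$ contains a normal sphere.
\end{enumerate}
\end{lemma}

Here \emph{planar} means a sphere with zero or more holes.

\subsection{Rigid subcomplexes of the 3-sphere}
\label{sec:rigid}

Let $\Sc\subset S^3$ be a complex of edges, triangles and tetrahedra with a
single vertex $v$. We call $\Sc$ \emph{rigid} if, in every triangulation of
$S^3$ that extends $\Sc$, each normal sphere has the same weight $2m$ on all
edges of $\Sc$. Such a sphere meets $\Sc$ in $m\ge0$ parallel copies of the
link of $v$ in $\Sc$.

Our first example is the triangulation $\Q$. It has five tetrahedra, whose
corners carry the integer labels
\[ \{0,2,4,6\},\quad \{0,2,6,8\},\quad \{0,2,5,8\},\quad
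   \{0,6,8,11\},\quad \{0,5,8,11\}. \]
Two faces are glued whenever their labels differ by a translation. We write
$e_j$ for the edge whose ends have labels that differ by $j$.

\begin{lemma}
\label{lem:seed}
$\Q$ is a 1-vertex triangulation of the trefoil exterior. Its boundary edges
$e_5,e_6,e_{11}$ wind $1,1,2$ times around the complementary solid torus
$V\subset S^3$. Moreover, $\Q$ is rigid.
\end{lemma}

Now suppose that $\Sc\supseteq\Q$, and that cutting $S^3$ open along $\Sc$
leaves a handlebody $H$. The exposed sides of triangles of $\Sc$ form a
triangulation $\Sigma$ of $\partial H$. This may have many vertices, all of
which map to $v$. A path in $H$ between vertices of $\Sigma$ therefore maps to
a loop in $V$, and so has a \emph{winding number}. We call $\Sc$ a
\emph{scaffold} if it is rigid and the following condition holds:
\begin{enumerate}
\item[$(*)$] Every edge of $\Sigma$, and every path in $H$ between two distinct
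vertices of $\Sigma$, has non-zero winding number.
\end{enumerate}
By Lemma~\ref{lem:seed}, $\Q$ is a scaffold.

A curve of slope $(2k,1)$ on a solid torus is one that winds $2k$ times and
meets some longitude once. It bounds a standard non-orientable surface $F_k$ of
genus $k$, whose complement is a handlebody of genus $k$. In the appendix we
describe $F_k$ and give it a 1-vertex triangulation.

\begin{lemma}
\label{lem:grow}
Each of the following operations turns a scaffold into a scaffold:
\begin{enumerate}[(i)]
\item attaching a tetrahedron along two triangles so as to flip an edge of
$\Sigma$, provided the new edge has non-zero winding number;
\item attaching a tetrahedron along three triangles so as to perform a 3-1 move
on $\Sigma$;
\item when $H$ is a solid torus, attaching $F_k$ along a loop of $\Sigma$ of
slope $(2k,1)$.
\end{enumerate}
\end{lemma}

\subsection{Closed triangulations with one vertex}
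\label{sec:closed}

Operation (iii) with $k=1$ creates a new vertex of $\Sigma$, and with larger
$k$ it creates genus. By $(*)$, any flip whose new edge has distinct endpoints
is allowed. This gives enough freedom to fit a scaffold around a prescribed
handlebody.

\begin{lemma}
\label{lem:fit}
Let $\B$ be a triangulated handlebody of positive genus with no loops in
$\partial\B$, given with a meridian system. Let $N$ be the number of boundary
triangles plus the length of this system. In polynomial time we can construct a
scaffold with $O(N\log^2N)$ tetrahedra, together with an isomorphism
$\Sigma\to\partial\B$ that extends to a homeomorphism $H\to\B$.
\end{lemma}

\begin{theorem}
\label{thm:transfer}
Let $\K$ be an ideal triangulation of a handlebody of positive genus, given
with a meridian system. Let $N$ be the number of tetrahedra plus the length of
this system. In polynomial time we can construct a 1-vertex triangulation
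$\tri$ of $S^3$ with $O(N\log^2N)$ tetrahedra, which contains a non-trivial
normal sphere if and only if $\K$ contains a normal sphere.
\end{theorem}

\begin{proof}
Construct $\B$ by Lemma~\ref{lem:bounded}. Its boundary is a barycentric
subdivision, so it has no loops and the meridian system still has length
$O(N)$. Construct a scaffold $\Sc$ by Lemma~\ref{lem:fit} and fill $H$ with
$\B$. Since $\B$ has no interior vertices, the result $\tri$ is a 1-vertex
triangulation of $S^3$.

A normal sphere in $\K$ gives one in $\B$. This is a normal sphere in $\tri$
that misses $\Sc$, and so it is non-trivial.

Conversely, let $S$ be a non-trivial normal sphere in $\tri$. It meets $\Sc$ in
$m$ copies of the link $L$ of $v$ in $\Sc$. Let $q$ be the number of vertices
of $\B$. The link of $v$ in $\tri$ is obtained from $L$ by attaching $q$ discs,
so $\chi(L)=2-q$. The rest of $S$ is a normal surface $S'$ in $\B$. It has
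planar components, it has $m$ boundary circles around each vertex, and
\[ \chi(S')=2-m(2-q). \]

There is a vertex $u$ of $\B$ whose link is not a component of $S'$. Otherwise
the innermost copy of $L$ would close up to form the link of $v$, and $S$ would
be trivial. For each component $A$ of $S'$, let $b(A)$ count its boundary
circles around vertices other than $u$, so that $\sum_A b(A)=m(q-1)$. Capping
off the $m$ circles around $u$ gives
\[ \sum_A \bigl(2-b(A)\bigr)=\chi(S')+m=2+m(q-1)=2+\sum_A b(A). \]
Hence $\sum_A(1-b(A))=1$, and some component has $b(A)=0$. By
Lemma~\ref{lem:bounded}(iii), $\K$ contains a normal sphere.
\end{proof}

Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:transfer} to the
triangulation $\K_\varphi$ of Theorem~\ref{thm:ideal}.

\section{Algorithmic consequences}
\label{sec:alg}

By the sparsification lemma \cite{ipz}, the \emph{exponential time hypothesis}
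implies that satisfiability of 3-CNF formulae with $c$ clauses cannot be
decided in time $2^{o(c)}$.

\begin{corollary}
\label{cor:np}
Deciding whether a triangulation contains a non-trivial normal sphere or disc
is \NP-complete, and deciding whether a closed triangulation is 0-efficient is
\coNP-complete. Both problems remain hard for 1-vertex triangulations of $S^3$.
Under the exponential time hypothesis, neither can be solved for such
triangulations in time $2^{o(n/\log^2 n)}$.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:main}, since $n=O(c\log^2c)$
gives $n/\log^2n=O(c)$.

Membership of \NP\ is standard. A certificate is the coordinate vector of a
normal surface with $\chi>0$ that has a zero triangle coordinate at each
vertex. Some component of this surface is a non-trivial sphere or disc, or a
projective plane whose double is a non-trivial sphere. Conversely, write a
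non-trivial sphere or disc as a positive combination of vertex normal surfaces.
Since $\chi$ is linear, one of these is a certificate, and its coordinates have
$O(n)$ bits each \cite{hlp}.
\end{proof}

The next result treats the setting that arises in unknot recognition
\cite{bh,bo}.

\begin{corollary}
\label{cor:knot}
For 1-vertex triangulations of the trefoil exterior, deciding whether there is
a non-trivial normal sphere or disc is \NP-hard. Under the exponential time
hypothesis it cannot be done in time $2^{o(n/\log^2 n)}$.
\end{corollary}

\begin{proof}
The first surface attached in the proof of Lemma~\ref{lem:fit} is a single
M\"obius face, whose core is the core of $V$. Ungluing this face of
$\tri_\varphi$ gives a 1-vertex triangulation $\tri'$ of the trefoil exterior.
If $\varphi$ is satisfiable, then $\tri_\varphi$ has a normal sphere that
misses the scaffold, and this lies in $\tri'$.

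Conversely, a normal sphere in $\tri'$ is a non-trivial normal sphere in
$\tri_\varphi$. A non-trivial normal disc in $\tri'$ has inessential boundary,
so it meets each of the two boundary triangles in one arc of each type.
Regluing the face identifies these six arcs in pairs, and reduces their six
endpoints to four. The result is a connected closed normal surface with
$\chi=2$ that contains a quadrilateral. In both cases $\varphi$ is satisfiable.
\end{proof}

\begin{corollary}
\label{cor:enum}
Unless $\textbf{P}=\NP$, no algorithm lists the vertex normal spheres of a
1-vertex triangulation of $S^3$ in time polynomial in the size of the input and
the output.
\end{corollary}

\begin{proof}
Vertex normal surfaces are connected, and $S^3$ contains no projective plane.
By the proof of Corollary~\ref{cor:np}, the list for $\tri_\varphi$ therefore
consists of the vertex link alone precisely when $\varphi$ is unsatisfiable. We
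could test this by running the algorithm for the time allowed for an output of
that size.
\end{proof}

\section{Discussion}
\label{sec:conc}

Our results concern a step in the algorithms for unknot and 3-sphere
recognition. They do not show that those problems are themselves hard. They do
show that, unless $\textbf{P}=\NP$, no improvement to the search in \cite{bo}
can make that search polynomial on all inputs. A polynomial-time recognition
algorithm must restrict the triangulations that it meets, weaken what it asks
of them, or proceed by other means, such as the hierarchies studied by Lackenby
\cite{lackenby26}. Likewise, unless $\NP=\coNP$, no efficiently checkable
structure of polynomial size can characterise 0-efficiency.

Three questions remain. The first is whether the factor $\log^2n$ can be
removed. It arises only in Lemma~\ref{lem:fit}. The second is whether the list
of \emph{all} vertex normal surfaces, as studied in \cite{bps}, can be produced
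in time polynomial in its length. Corollary~\ref{cor:enum} does not decide
this, since that list may be much longer than the list of spheres. The third is
to find a property of the triangulations met in practice that explains why this
\NP-complete problem is so easy to solve for them.

\newpage
\appendix
\section*{Appendix: Additional proofs}

\subsection*{Additional preliminaries}

The first two proofs use dual complexes; see \cite{matveev} for background. A
\emph{simple polyhedron} is a compact 2-complex in which the link of each point
is a circle, a theta graph or the complete graph $K_4$. Points of these three
kinds form its \emph{regions}, \emph{triple lines} and \emph{true vertices}.
Inside a manifold with boundary, we also allow the polyhedron to meet the
boundary transversely in a trivalent graph.

The dual 2-complex of a triangulation is simple, and its regions, triple lines
and true vertices correspond to edges, faces and tetrahedra. Conversely, a
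simple polyhedron in a 3-manifold is dual to a triangulation if its regions are
discs, its triple lines are arcs, and its complementary pieces are balls,
half-balls or (in the ideal case) boundary collars.

A surface is \emph{carried} by a simple polyhedron $P$ if it is embedded in a
thin neighbourhood of $P$ and, near each point $p\in P$, each of its sheets
runs parallel to the cone over a simple cycle in the link of $p$. The surfaces
carried by the dual of a triangulation are its normal surfaces, and the weight
on an edge is the number of sheets over the dual region. If $P'\subset P$ is
also simple, then the surfaces carried by $P'$ are those carried by $P$ that
have no sheets over regions outside $P'$.

\subsection*{Proof of Theorem \ref{thm:ideal}}

\paragraph{The manifold.}
In dual terms, a splice removes a small ball around the centre of each of the
two ports. It then identifies the boundary spheres, matching the theta graphs
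in which they meet the dual polyhedra. After all splices we have a simple
polyhedron $P$ in a closed orientable 3-manifold.

Consider one splice. Let $u,p,x,a$ be the main vertex, apex, base and radius on
the hub side, and let $u',p',x',a'$ be those on the switch side. Since the
apexes are not matched, the three arcs of the theta graph join the dual regions
in a chain $x,a',a,x'$. The regions $a',a,x'$ take part in no other splice.
Thus all regions of $P$ are discs, and $\K_\varphi$ is an ideal triangulation
of a regular neighbourhood $H$ of $P$. Each splice merges four distinct edges
into one.

The complement of $H$ has one ball for each vertex of each gadget. Our splice
joins these balls along three discs, which connect $u$ to $u'$, $u$ to $p'$,
and $p$ to $u'$. Each apex belongs to only one port, so the last two
connections are fingers that can be retracted by an isotopy. After this
isotopy, each splicing sphere meets $H$ in a single disc. These discs cut $H$
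into one piece for each gadget. Each piece is the exterior of a tree in $S^3$,
and hence a ball. So $H$ is a handlebody with spine $G$. Its genus is positive
because $G$ contains cycles.

The boundaries of the $u$--$u'$ discs, taken over the arcs outside a spanning
tree of $G$, form a meridian system. Draw the vertex link on $\partial H$ so
that its vertices over each merged region lie over the piece $x$. Each meridian
then crosses only edges that lead to sides of its own pieces $a',a,x'$, and it
has $O(1)$ crossings.

\paragraph{Euler characteristic.}
Let $S$ be a normal surface in $\K_\varphi$. The bases and radii of all splices
at a hub $h$ form a single edge. This edge forms all three sides of a face, so
its weight is even, say $2m_h$. The same normal pieces therefore form a closed
normal surface $S_z$ in the gadget of each node $z$. Let $\mu$ be the sum of
$m_h$ over all arcs $(h,s)$ of $G$. Splicing preserves the numbers of normal
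pieces and normal arcs, and a splice at $h$ reduces the number of points on
edges by $3\cdot 2m_h$. Hence
\[ \chi(S)=\sum_z\chi(S_z)-6\mu. \]

Let $\Omega_z$ be the union of the ports of $z$, together with the triangle
$x_1x_2x_3$ if $z$ is a switch. Every other edge of the gadget lies in a face
whose remaining two sides are radii of ports. So every component of $S_z$ meets
$\Omega_z$. The intersection $S_z\cap\Omega_z$ contains $m_h$ circles around
the apex of each port, where $h$ is the hub of the corresponding arc. Let
$\nu_z$ be the number of its other components. There are $2\mu$ circles around
apexes in total, and a connected surface has $\chi\le2$, so
\begin{equation}
\label{eq:chi}
\tfrac12\chi(S)\le\sum_z\nu_z-\mu .
\end{equation}

Within a cone, the remaining arcs join the $j$th point from one end of the base
to the $j$th point from the other. For a hub this gives $\nu_h=m_h$.

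For a switch $s=(h_1;h_2,h_3)$, we claim that $\nu_s$ is at most the median of
$m_{h_1},m_{h_2},m_{h_3}$. Here $\Omega_s$ is a sphere, and the $\nu_s$
components are disjoint normal curves, each of which crosses every $x_i$ an
even number of times. Suppose that one of them misses $x_1$. Its arcs in the
triangle $x_1x_2x_3$ are then parallel, and the cones $C_2,C_3$ pair these arcs
in the same way. Being connected, it has just two such arcs, and it separates
$\{u,p_1\}$ from $\{p_2,p_3\}$. The same holds with the indices permuted. Two
curves that split four points into pairs in different ways must intersect. So
at least two of the bases $x_i$ are crossed at least twice by each of the
$\nu_s$ curves, which proves the claim.

For $j\ge1$ let $X_j=\{h:m_h\ge j\}$, and let $\lambda_j$ count the switches
with exactly one neighbour in $X_j$. The median at a switch is the number of
$j$ for which it has at least two neighbours in $X_j$. Thus \eqref{eq:chi}
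gives
\[ \tfrac12\chi(S)\le\sum_{j\ge1}\bigl(\chi(G[X_j])-\lambda_j\bigr). \]
If $S$ is a sphere then some term is positive. Some component of that graph
$G[X_j]$ is then a tree with no switch as a leaf, and its hubs form a solution.

\paragraph{From a solution to an assignment.}
Let $X$ be a solution, so that no switch has exactly one neighbour in $X$. If
$X$ contained no occurrence of a literal, then it could contain no hub $t$, no
hub $y$, and so not $r$ either. Hence $X$ contains an occurrence.

Two occurrences in $X$ from one clause would be joined in $G[X]$ through the
switches of that clause. (If they are $\ell_1,\ell_2$, then either $y\in X$, or
else $\ell_3\in X$ and we use $\ell_2,\ell_3$ instead. The case $\ell_1,\ell_3$
is the same.) Their conflict switch would complete a cycle. So each clause has
at most one occurrence in $X$, and the switches of that clause must join this
occurrence to $r$. In particular $r\in X$, which forces every clause to have an
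occurrence in $X$. Two complementary occurrences would give a cycle through
$r$. The occurrences in $X$ can therefore all be made true, and $\varphi$ is
satisfiable.

\paragraph{From an assignment to a sphere.}
Choose one true occurrence in each clause. Let $X$ contain $r$, the chosen
occurrences, the hub $y$ of each clause in which $\ell_2$ or $\ell_3$ was
chosen, and each hub $t$ whose switch contains a chosen occurrence. Then $G[X]$
is a tree, and each of its switches $(h_1;h_2,h_3)$ has $h_1$ and exactly one
other neighbour in $X$.

In the gadget of each hub in $X$, take all vertex links. In the gadget of each
switch of $G[X]$, take the links of the apexes of the two used ports, together
with the frontier of a neighbourhood of the unused port. The unused port is
$C_2$ or $C_3$. It is an embedded disc, and no other face has two sides in it,
so this frontier is a normal sphere. Take nothing in the other gadgets.

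These surfaces have weight 2 on the edges of used ports and weight 0 on the
edges of unused ports. They therefore form a normal surface $S$ in
$\K_\varphi$. Equality holds in \eqref{eq:chi}, with $\nu_z=1$ at each node of
$G[X]$, so $\chi(S)=2\chi(G[X])=2$. A handlebody contains no projective plane,
and so $S$ has a sphere component. \qed

\subsection*{Proof of Lemma \ref{lem:bounded}}

\paragraph{Construction.}
Let $P$ be dual to $\K$. The underlying manifold $H$ is the mapping cylinder of
a locally injective map $\pi\colon\partial H\to P$. The cells of $P$ pull back
to the cell structure on $\partial H$ that is dual to the vertex link. Thicken
this to a handle decomposition of $\partial H$, with a small disc around each
vertex, a band along each edge, and the remaining disc in each face. We call
these handles \emph{patches}. Their boundaries form a trivalent graph
$\Lambda$, which is dual to the barycentric subdivision of the vertex link.

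Each region of $P$ is a polygon that is covered twice by $\pi$. From each side,
$\pi(\Lambda)$ contributes a circle that is joined to every side of the polygon
by two segments. We make the two circles concentric and the segments radial. We
also choose the points where $\pi(\Lambda)$ crosses triple lines to be distinct
and close to the true vertices. Then $\pi$ embeds each patch, and
$\pi(\Lambda)$ cuts each region into discs.

Add to $P$ the \emph{walls} formed by the mapping cylinder over $\Lambda$. The
result is a simple polyhedron with $O(n)$ true vertices. Its regions are discs,
its triple lines are arcs, and its complement has one half-ball for each patch.
Let $\B$ be the dual triangulation. Its vertices are the patches, and its
boundary edges are dual to the walls. This gives (i). Part (ii) holds because
$P$ is a subpolyhedron.

\paragraph{Proof of (iii).}
Suppose that all boundary circles of the given surface surround the vertex $u$,
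which we view as a patch. The only walls that the surface uses lie over
$\partial u$. Cap it off with parallel copies of $u$, in a slightly enlarged
copy of $H$. We obtain a sphere $S$ carried by the simple polyhedron
\[ P_u=P\cup(\text{walls over }\partial u)\cup u. \]

The disc $\pi(u)$ has a ball neighbourhood $D$ in which $P$ is the cone over a
graph $\Gamma\subset\partial D$. According to the type of the patch, $\Gamma$
is a circle, a theta graph or $K_4$. In $P_u$ this cone is replaced by a small
central sphere, made of $u$, the walls and $\pi(u)$, together with a product
$\Gamma\times[0,1]$ that joins it to $\partial D$. The graph $\Gamma$ divides
the central sphere into two, three or four faces. Any two of these faces share
exactly one edge or circle of $\Gamma$, and any three share a vertex.

Number the sheets of $S$ over each face, starting from the inside of the
central sphere. Along an edge of $\Gamma$, the sheets that continue to the next
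face are the innermost ones, and they keep their numbers. The others turn onto
$\Gamma\times[0,1]$. At a vertex of $\Gamma$, each normal piece covers a
non-empty set of consecutive faces. It follows that each component $A$ of
$S\cap D$ uses sheets of only one number.

If $A$ continues from a face $\alpha$ to $\beta$ and from $\beta$ to $\gamma$,
then its piece at a common vertex is the triangle that covers all three faces.
So it also continues from $\alpha$ to $\gamma$. Therefore $A$ is a parallel
copy of a union of faces, extended along $\Gamma\times[0,1]$.

This union is not the whole central sphere, since the original surface was not
the link of $u$. Every other non-empty union of faces is a disc bounded by a
simple cycle of $\Gamma$. Replace each component $A$ by a disc with the same
boundary that runs parallel to the cone over this cycle. The boundary curves
are disjoint, so the new discs can be taken disjoint. This gives a sphere
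carried by $P$, that is, a normal sphere in $\K$. \qed

\subsection*{Construction of the surfaces $F_k$}

Let $e$ be a curve of slope $(2k,1)$ on the boundary of a solid torus $H$. The
curve $e$ and the boundary of a meridian disc cut $\partial H$ into $2k$
rectangles, which can be coloured like a chessboard. Take the meridian disc
together with the $k$ black rectangles, and push the interior of this surface
into $H$. The result $F_k$ has boundary $e$. It is a disc with $k$ twisted
bands in a row, each of which winds once around $H$.

Cutting $H$ along $F_k$ leaves a ball together with one tunnel beneath each
band. This is a handlebody of genus $k$. It has a meridian system whose curves
each consist of an arc across a band and an arc across the black rectangle
beneath it.

We triangulate $F_k$ with one vertex and boundary edge $e$ as follows. Take a
$(k+1)$-gon with one side $e$, and attach a M\"obius face to each other side,
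one for each band. (For $k=1$ we use a single M\"obius face.) Triangulate the
polygon by repeated halving, so that each side is separated from $e$ by
$O(\log k)$ diagonals. The core of each M\"obius face winds once around $H$. An
edge that separates $j$ M\"obius faces from $e$ winds $2j$ times. In
particular, every edge of $F_k$ is essential in $H$.

We claim that $F_k$ has no compressing disc. Bredon and Wood \cite{bw} proved
that a closed non-orientable surface embedded in the lens space $L(2k,1)$ has
genus at least $k$. Compressing $F_k$ and discarding any closed component would
give a connected surface with boundary $e$ and larger Euler characteristic.
Attach a solid torus to $H$ with meridian $e$, and cap this surface off. We
obtain a closed surface in $L(2k,1)$ that meets the core of the new solid torus
once. It is non-separating, hence non-orientable, and its genus is less than
$k$. This is a contradiction.

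\paragraph{The cabling step.}
Say that a two-triangle boundary of a solid torus has \emph{type} $(i,j,i+j)$
if its edges wind these numbers of times. One flip changes type $(1,j,j+1)$ to
type $(1,j+1,j+2)$.

Starting from type $(1,2,3)$, attach $F_1$ along the edge $e$ that winds twice.
The new boundary has two vertices, with a copy of $e$ at each. Between these
loops lie two annuli. One has spanning edges that wind 1 and 3 times, and the
other has two copies of the core of $F_1$. Flip one copy of $e$. The new edge
is a loop that winds $1+1=3-1=2$ times. One vertex now has degree four, and
lies in a square whose sides each wind twice. Flip one of its edges to create
the diagonal that winds 4 times.

We now have a two-triangle torus with an extra vertex of degree three. The core
of the new solid torus is parallel to $e$, so this torus has type $(1,1,2)$. We
call this sequence of operations the \emph{cabling step}.

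\subsection*{Proof of Lemma \ref{lem:seed}}

Call the tetrahedra $\Delta_1,\dots,\Delta_5$, in the order given. The first
two form the layered solid torus whose boundary edges $e_2,e_6,e_8$ wind
$1,3,4$ times. Embed this as an unknotted solid torus in $S^3$, with these
edges as the $(1,1)$, $(3,2)$ and $(4,3)$ curves. The complementary solid torus
has type $(1,2,3)$, and we apply the cabling step to it. The M\"obius face has
core $e_3$ and boundary $e_6$. The two flips attach $\Delta_3$ and $\Delta_4$,
which create $e_5$ and $e_{11}$. Finally $\Delta_5$ performs a 3-1 move on the
extra vertex. What remains is a solid torus $V$ whose core is parallel to the
trefoil $e_6$, and around which $e_5,e_6,e_{11}$ wind $1,1,2$ times.

Let $S$ be a normal sphere in a triangulation of $S^3$ that extends $\Q$, and
let $w_j$ be its weight on $e_j$. The only essential curves on $\partial V$
that are unknotted in $S^3$ are meridians. Hence $S\cap\partial V$ consists of
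$m$ vertex-linking curves and $k$ meridians, for some $m,k\ge0$. Each slope has
a unique normal representative on a two-triangle torus \cite{js}, so
\[ (w_5,w_6,w_{11})=(2m+k,\;2m+k,\;2m+2k). \]
Put $y_j=w_j-w_6$, so that $y_5=y_6=0$ and $y_{11}=k$. The four-point condition
says that the maximum of each of the following rows is attained at least twice.
\[
\begin{array}{c|c|lll}
 & \text{labels} & \multicolumn{3}{c}{\text{sums over opposite edges}} \\ \hline
\Delta_1 & 0,2,4,6  & 2y_2    & 2y_4 & y_2 \\
\Delta_2 & 0,2,6,8  & 2y_2    & 0    & y_4+y_8 \\
\Delta_3 & 0,2,5,8  & y_2+y_3 & 0    & y_3+y_8 \\
\Delta_4 & 0,6,8,11 & y_3     & y_8  & y_2+k \\
\Delta_5 & 0,5,8,11 & y_3     & y_8  & y_3+k
\end{array}
\]

Suppose that $k>0$. Then $\Delta_5$ gives $y_8=y_3+k$, $\Delta_4$ gives
$y_2=y_3$, $\Delta_3$ gives $y_3=-k/2$, and $\Delta_2$ gives $y_4=-k/2$. The
row $\Delta_1$ now reads $(-k,-k,-k/2)$, which is impossible.

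So $k=0$. Then $\Delta_5$ and $\Delta_4$ give $\max(y_2,y_8)=y_3$, and
$\Delta_3$ leaves two cases. Note that $w_4$ and $w_8$ are even, because of the
faces $e_2e_2e_4$ and $e_2e_6e_8$, provided $w_2$ is even in the case of $w_8$.
\begin{itemize}
\item Suppose that $y_2=y_3=y_8>0$. Then $\Delta_2$ gives $y_4=y_3$, and this
value is even. No internal face of $\Q$ has two boundary edges, so there is a
normal torus with weight 2 on the internal edges and weight 0 on the boundary.
Comparing weights shows that $S$ contains $y_3/2$ copies of this torus, which
is impossible.

\item Suppose that $y_3=0$. If $y_2<0$ then $y_8=0$, $\Delta_2$ gives $y_4=0$,
and $\Delta_1$ fails. So $y_2=0$, and $\Delta_1$ gives $y_4\le0$. Thus all
weights equal $2m$, except that $w_4$ and $w_8$ may be smaller even numbers. No
face has two of its sides among $e_4,e_8$, so the frontiers of neighbourhoods
of $v$, $e_4$, $e_8$ and $e_4\cup e_8$ are all normal. Comparing weights shows
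that $S\cap\Q$ consists of $m$ nested frontiers of this kind. All but the first
kind have positive genus, so $y_4=y_8=0$.
\end{itemize}
Hence $S$ has weight $2m$ on every edge of $\Q$. \qed

\subsection*{Proof of Lemma \ref{lem:grow}}

Operations (i) and (ii) change $H$ only by an isotopy and add no vertices to
$\Sigma$, so they preserve $(*)$. In (iii), the core of $H$ has non-zero
winding number because $e=\partial F_k$ does. Hence so do all edges of $F_k$.
The vertex $u$ of $e$ splits into two. A path between these two vertices closes
up to a loop in the old $H$ that crosses $F_k$ once. Such a loop is an odd
multiple of the core, and so has non-zero winding number. Paths between other
pairs of vertices were already covered by $(*)$.

It remains to prove rigidity. Let $S$ be a normal sphere in a triangulation
that extends the new complex. It meets the old scaffold $\Sc$ in $m$ copies of
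the link $L$ of $v$. This link is connected, since its complement in a small
sphere about $v$ is a disjoint union of open discs. Operation (ii) adds no
edges, so there is nothing more to prove in that case.

\paragraph{Operation (i).}
Let $e$ be the flipped edge and $e'$ the new one. Five edges of the new
tetrahedron have weight $2m$, so by the four-point condition $e'$ has weight at
most $2m$. Suppose that its weight is smaller. Then the tetrahedron contains
quadrilaterals that separate $e$ from $e'$. The one nearest to $e$ meets each
of the two old faces in the outermost copy of $L$.

Join these two faces by a path across this quadrilateral, and return within
that copy of $L$. This gives a loop in $S$. Pushing $L$ radially to $v$ shows
that the loop is homotopic to $e'$ in the solid torus $V^+$ formed from $V$ and
a half-ball neighbourhood of $v$ in $\Q$. We may choose this half-ball to
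contain $S\cap\Q$, so that $S\subset V^+$. Every loop in the sphere $S$ is then
null-homotopic in $V^+$. This contradicts the hypothesis on $e'$.

\paragraph{Operation (iii).}
The part of $S$ in $H$ is a union of planar surfaces, whose boundary consists
of $m$ concentric circles around each vertex of $\Sigma$. Add an abstract
collar $\partial H\times[0,1]$ to $H$, and cap these circles off with
concentric hemispheres. This gives a union $\widehat S$ of disjoint spheres.
Extend $F_k$ by $e\times[0,1]$ to a surface $F^+$, which has $u$ in its
interior. The curves of $\widehat S\cap F^+$ consist of normal arcs in $F_k$
and half-circles around $u$ in the collar.

Each of these curves bounds a disc in $F^+$. If not, take a disc in
$\widehat S$ that is innermost among those bounded by essential curves of
$F^+$. Removing its inessential intersections with $F^+$ by innermost disc
surgery would give a compressing disc, and we have seen that none exists.

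So let $D\subset F^+$ be the disc bounded by one of the curves. Suppose that an
edge meets $D$ in an arc that avoids $u$. Then an outermost such arc cuts off a
half-disc that avoids $u$ and all other edges. This cannot happen in a
triangle, since the arcs there are normal. It cannot happen in the collar,
since the half-discs there contain $u$. Moreover no whole edge lies in $D$,
since the edges are essential. The curve does meet some edge, so $u\in D$ and
the edges meet $D$ only in segments that run from $u$ to $\partial D$. Thus
each curve crosses every edge of $F_k$ exactly twice, and all edges of $F_k$
have the same weight as $e$. \qed

\subsection*{Proof of Lemma \ref{lem:fit}}

We start from $\Q$ and apply the operations of Lemma~\ref{lem:grow}. Let $g$ be
the genus of $\B$, so that $g\le N$. By $(*)$, a flip is allowed whenever its
new edge has distinct endpoints or is parallel to an existing edge. Our first
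task is to simulate 1-3 moves.

\paragraph{Spare vertices.}
A vertex $s$ is \emph{parked} on an edge $uu'$ if that edge is doubled and $s$
lies in the resulting bigon, joined to $u$ and $u'$ by two \emph{spokes}. Let
$uu'u''$ be a triangle next to the bigon. Flipping the edge between them makes
$s$ a vertex of degree three in this triangle. Flipping $su'$ then parks $s$ on
$uu''$. We call this \emph{swinging} $s$ around $u$. Both flips and their
inverses are allowed. The spoke $su$ is untouched, so anything parked on it is
carried along.

The \emph{store} consists of a parked vertex $s$, a vertex $t$ parked on a
spoke of $s$, and any number of vertices parked side by side on the spoke $ts$.
By swinging $t$ around $s$ and then swinging $s$, we can move the store to
another side of an adjacent triangle with $O(1)$ flips. With $O(1)$ flips we
can also move a vertex from the spoke $ts$ into an adjacent triangle, where it
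has degree three, or move such a vertex back.

From now on we leave the store out when describing $\Sigma$, and move it aside
whenever it is in the way. Each allowed flip and each 3-1 move then costs
$O(1)$ tetrahedra. So does a 1-3 move next to the store, which uses up one
spare vertex.

\paragraph{Filling the store and creating genus.}
Initially $\Sigma$ has type $(1,1,2)$. One flip followed by the cabling step
returns to this type and creates an extra vertex. All of these flips are
allowed, since their new edges are essential in $H$. The first two vertices
created in this way become $s$ and $t$, and later ones are added to the store.
We thus obtain any required number $R$ of spare vertices with $O(R)$
tetrahedra.

Next we flip to type $(1,2g,2g+1)$ and attach $F_g$. This gives a surface
$\Sigma_g$ with $O(g)$ triangles. Consider the meridian system from the
construction of $F_g$. The arc across a band crosses $O(1+\log g)$ edges. The
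arc across a rectangle is one of $2g$ equal segments of a meridian circle on
the flat torus. It crosses the edges that wind 1 and $2g+1$ times only $O(1)$
times. Therefore, for both $\Sigma_g$ and $\partial\B$, the number of triangles
plus the length of the meridian system is at most $M=O(N\log N)$.

\paragraph{Rounds.}
We use two kinds of \emph{round}, together with their inverses:
\begin{enumerate}[(a)]
\item Subdivide any edges, each any number of times. Each new vertex takes a
1-3 move and a flip.
\item Given polygons with disjoint interiors and no interior vertices, replace
each by the cone on its boundary. This takes one 1-3 move for each polygon and
one flip for each diagonal.
\end{enumerate}
One circuit of the store around a spanning tree of the dual graph delivers all
of the new vertices. The cost of a round or its inverse is therefore linear in
the size of the larger triangulation. Rounds create no loops, so they are
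always allowed. The inverse of a round creates no loops if its result has none,
and it is then allowed also.

\paragraph{Standard surfaces.}
Take a simplicial triangulation of the 2-sphere with $g$ disjoint pairs of
marked vertices. For each pair $u,u'$, park a vertex $z$ on an edge at $u$ and
a vertex $z'$ on an edge at $u'$. Slit open the spokes $zu$ and $z'u'$, and
join the two holes by a tube so that the surface stays orientable. For the tube
we use a square $uzz'u'$ with diagonal $uz'$, doubled along the sides $uu'$ and
$zz'$. We call the result a \emph{standard surface}. It has no loops.

We claim that a bounded number of rounds turn each of $\Sigma_g$ and
$\partial\B$ into a standard surface of size $O(M)$, in which the meridians are
isotopic to the cores of the tubes.

First take two barycentric subdivisions, each of which is a round (a) followed
by a round (b). The surface is now simplicial. Make the meridians normal and
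replace each by two parallel copies. Subdivide the edges at all crossing
points. Using (b) and its inverse, retriangulate each old triangle with
straight diagonals that include the arcs of these curves. The surface is still
simplicial, and each pair of curves bounds an annulus $A$ with no interior
vertices. Removing these annuli and coning off the $2g$ holes would give a
simplicial sphere.

It remains to replace each $A$ by the annulus $A^*$ that consists of the two
cones, with apexes $u$ and $u'$, joined by a tube as above. The four interior
vertices of $A^*$ lie on a spanning path $w,z,u,u',z',w'$, where we may choose
$w,w'$ to be the ends of a spanning edge of $A$. Subdivide this edge of $A$
four times. Cut along these paths, $A$ and $A^*$ become two triangulations of
the same polygon with no interior vertices. A round (b) and an inverse round
convert one into the other. This proves the claim.

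\paragraph{Matching the two surfaces.}
By subdividing further, we give the two simplicial spheres the same number
$n=O(M)$ of vertices. Label the vertices so that the marked pairs correspond.
Sleator, Tarjan and Thurston \cite{stt} proved that any two simplicial
triangulations of the sphere on the same $n$ labelled vertices are related by
$O(n\log n)$ flips through simplicial triangulations; see also \cite{guw}.
Their proof constructs the flips in polynomial time.

We perform these flips on the standard surface. At most two ends of tubes lie
on any edge. Before that edge is flipped, we swing each such vertex $z$ around
its marked vertex $u$. This leaves the spoke $zu$, and hence the tube,
untouched. After the last flip, $O(n)$ further swings bring the ends of the
tubes to their required positions. None of these flips creates a loop.

Finally, we undo the rounds that led from $\partial\B$ to its standard surface.
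This is allowed because $\partial\B$ has no loops. The whole sequence from
$\Sigma_g$ to $\partial\B$ can be computed in advance, and it uses $O(M)$ spare
vertices. We take $R$ to be this number. At the end we remove $t$ and $s$, each
by a flip and a 3-1 move.

The resulting scaffold has $O(M\log M)=O(N\log^2N)$ tetrahedra. The isomorphism
$\Sigma\to\partial\B$ matches the two meridian systems up to isotopy, and so it
extends to a homeomorphism $H\to\B$. \qed

\end{document}
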